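# Approximate Envy-Freeness under Every Matroid Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the division of indivisible goods among $n$ agents when every good must be allocated and every bundle must be independent in a common matroid. Whether such an allocation can always be envy-free up to one good (EF1) is open, even for additive valuations. To our knowledge, no constant-factor approximation was known for general matroids. We prove that a complete $1/2$-EF1 allocation exists for every matroid, every number of agents and all subadditive valuations. The factor $1/2-\varepsilon$ is attainable in polynomial time. Any factor above $1/2$ for subadditive valuations would imply a weak form of Gabow's basis exchange conjecture. For additive valuations, we also show that maximizing Nash welfare over complete allocations is $1/3$-EF1, and that the epistemic version of EF1 can be met exactly.

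## 1 Introduction

Courses, shifts and tasks often have to be distributed under quotas, with nothing left over. Matroids are a standard model for such quotas. They cover category limits, nested limits, matchability and acyclicity. The usual fairness target for indivisible goods is envy-freeness up to one good (EF1) [5, 19].

Biswas and Barman [4] proved that complete EF1 allocations exist under category limits for additive valuations, and they began the study of general matroids. The general existence question remains open [10]. For an arbitrary matroid, it has been answered for identical additive valuations and hence for two additive agents [3]. For laminar matroids it has been answered for three agents [10].

Approximate guarantees have also needed restrictions. Cookson, Ebadian and Shah [9] obtain $1/2$-EF1 for additive valuations in two cases: when goods may be discarded, and when the matroid is base-orderable. Appendix A gives further background.

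We remove both restrictions, and additivity as well. The method is to protect only a small part of each bundle, its **core**, and to treat the rest as freely exchangeable.

**Contributions.** All the existence results below hold for every matroid that admits a complete allocation, and for any number of agents.

1. *Core allocations:* For arbitrary monotone valuations, there is a complete allocation in which each bundle has two parts. Nobody envies the first part after any one good is removed from it, and nobody envies the second part at all (Theorem 3.3).
2. *Subadditive valuations:* A complete $1/2$-EF1 allocation exists, and a $(1/2-\varepsilon)$-EF1 allocation can be computed in polynomial time (Theorem 4.1).
3. *The factor $1/2$:* For two subadditive agents and a matroid made of two disjoint bases, the best factor is either $1$ or $1/2$. It is $1$ exactly when some pair of complementary bases can be interchanged by single swaps (Proposition 4.2).
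4. *Pareto optimality:* A complete allocation of maximum Nash welfare is $1/3$-EF1 for additive valuations and $1/5$-EF1 for subadditive valuations (Theorem 4.3).
5. *Epistemic fairness:* For additive valuations, a complete epistemic EF1 allocation exists. In particular, it is proportional up to one good (Theorem 4.4).

We do not prove that exact EF1 allocations exist. Our results settle the constant-factor and epistemic versions of that question.

## 2 Model

### 2.1 Matroids and Complete Allocations

Let $E$ be a set of $m$ goods, and let $M=(E,\mathcal I)$ be a matroid with rank function $r$. We write $S-g$ for $S\setminus\{g\}$ and $S+g$ for $S\cup\{g\}$.

**Definition 2.1.** A **complete allocation** is a partition $(A_1,\dots,A_n)$ of $E$ into independent sets, some of which may be empty.

We assume throughout that a complete allocation exists. Agent $i$ has a **monotone** valuation $v_i:2^E\to\mathbb R_+$ with $v_i(\emptyset)=0$. The valuation is **subadditive** if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. Additive and submodular valuations are special cases. Algorithms access $M$ through an independence oracle and the valuations through value oracles.

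### 2.2 Envy-Freeness up to One Good

**Definition 2.2.** Let $\alpha\in(0,1]$. An allocation is **$\alpha$-EF1 for agent $i$** if every nonempty bundle $A_j$ contains a good $g$ with
$$v_i(A_i)\ge\alpha\, v_i(A_j-g).$$
It is **$\alpha$-EF1** if this holds for all agents. The case $\alpha=1$ is EF1.

**Definition 2.3.** A set $S$ is **acceptable** to agent $i$ if some complete allocation gives $S$ to $i$ and is EF1 for $i$. A complete allocation is **epistemic EF1** if each $A_i$ is acceptable to $i$.

A complete allocation has **maximum Nash welfare** if it first maximizes the number of agents with positive value, and then the product of those values. Both maxima, and Pareto optimality, are taken over complete allocations.

### 2.3 Comparison with Partial Allocations

One cannot in general compute a fair partial allocation and then distribute the leftover goods.

*Example.* Take two agents and goods $a,b,c,c'$. A bundle may contain at most two goods, and may not contain both $c$ and $c'$. Giving $\{a,b\}$ to one agent and $\{c\}$ to the other is feasible, but $c'$ then fits nowhere.

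Our algorithm therefore holds a complete allocation at all times.

## 3 Exchange Structure and Core Allocations

The only property of matroids used in this section is multiple symmetric exchange, due to Greene [16] and Brylawski [6]. We need it for independent sets. Appendix B.1 gives the short proof by matroid partition, following Woodall [25].

**Lemma 3.1.** *Let $A,B$ be disjoint independent sets and let $X\subseteq B$. There is a set $Y\subseteq A$, computable in polynomial time, such that $(A\setminus Y)\cup X$ and $(B\setminus X)\cup Y$ are both independent.*

Thus an agent can take any chosen part $X$ of another bundle, and its owner keeps everything else. The taker has no control over which of her own goods she gives up. We deal with this by counting only $X$ toward her guarantee.

**Definition 3.2.** Let $\varepsilon\ge0$. An **$\varepsilon$-core allocation** is a complete allocation together with sets $K_j\subseteq A_j$ such that, for all agents $i,j$,
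$$v_i(K_j-g)\le(1+\varepsilon)\,v_i(K_i)\quad\text{for every }g\in K_j,\tag{1}$$
$$v_i(A_j\setminus K_j)\le(1+\varepsilon)\,v_i(K_i).\tag{2}$$

**Theorem 3.3.** *For all monotone valuations and every $\varepsilon\ge0$, an $\varepsilon$-core allocation exists. For subadditive valuations and $\varepsilon>0$, one can be found in time polynomial in $n$, $m$ and $1/\varepsilon$.*

*Proof sketch.* Start with any complete allocation and empty cores. Whenever (2) fails, take a minimal envied subset of the offending set $A_j\setminus K_j$. Lemma 3.1 moves it to an agent who envies it, and it becomes her new core. All other cores survive, and her core value increases. See Appendix B.2 for the full proof. ∎

The rule of choosing a minimal envied subset comes from Chaudhury, Kavitha, Mehlhorn and Sgouritsa [8], who apply it to a pool of unallocated goods. Here there is no pool. Its role is played by the non-core part of each bundle, and Lemma 3.1 keeps the allocation complete.

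## 4 Bounding the Envy

### 4.1 Subadditive Valuations

Adding (1) and (2) gives our main result. The proof is in Appendix B.3.

**Theorem 4.1.** *For every matroid, every number of agents and all subadditive valuations, a complete $1/2$-EF1 allocation exists. For $\varepsilon\in(0,1/2)$, a complete $(1/2-\varepsilon)$-EF1 allocation can be computed in time polynomial in $n$, $m$ and $1/\varepsilon$.*

### 4.2 The Factor 1/2 and Gabow's Conjecture

Suppose that $E$ is the union of two disjoint bases. Call a basis a **block** if its complement is also a basis. Two blocks are **adjacent** if they differ by swapping one pair of goods. Call $M$ **reversible** if some block is joined to its complement by a path of adjacent blocks.

Gabow's conjecture [15] asserts that every block is joined to its complement by such a path of length $r(E)$. The conjecture is open [3], and we know of no proof that all these matroids are reversible. Shah and Verma [22] relate exchanges of this kind to EF1 for two agents with Boolean valuations. The next statement, proved in Appendix B.4, is the corresponding dichotomy for the approximation factor.

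**Proposition 4.2.** *Let $n=2$, and let $E$ be the union of two disjoint bases of rank at least $2$. The largest $\alpha$ for which complete $\alpha$-EF1 allocations exist for all subadditive valuations is $1$ if $M$ is reversible, and $1/2$ otherwise.*

Hence any improvement of the factor in Theorem 4.1, even for two agents, would prove that all such matroids are reversible.

### 4.3 Pareto Optimal Allocations

Core allocations need not be Pareto optimal. For base-orderable matroids, maximum Nash welfare is analyzed in [9] through a bijection of single swaps between two bundles. General matroids have no such bijection, but Lemma 3.1 still gives a constant.

**Theorem 4.3.** *For every matroid, a complete allocation of maximum Nash welfare is Pareto optimal. It is $1/3$-EF1 for additive valuations and $1/5$-EF1 for subadditive valuations.*

*Proof sketch.* Split the envied bundle into two parts of nearly equal value to its owner, and apply Lemma 3.1. The two resulting bundles can be assigned in either order, and neither order may increase the Nash product. This bounds the envy. Goods of large value to the owner are treated separately. See Appendix B.5. ∎

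### 4.4 Epistemic Envy-Freeness

For additive valuations, the approximation disappears if each agent may rearrange the goods that she does not receive.

**Theorem 4.4.** *For every matroid and all additive valuations, a complete epistemic EF1 allocation exists. It satisfies, for every agent $i$,*
$$v_i(A_i)+\max_{g\notin A_i}v_i(\{g\})\ \ge\ \frac{v_i(E)}{n},$$
*where a maximum over the empty set is $0$.*

The proof, in Appendix B.6, combines Kuhn's lone divider method [18] with the theorem of Bérczi, Liu, Reis and Tarnawski [3] on identical valuations.

## 5 Conclusions and Limitations

Requiring every good to be allocated under a matroid constraint costs at most a factor $2$ in envy-freeness up to one good. This holds for all matroids and all subadditive valuations.

Three questions remain. Exact EF1 is still open for three or more additive agents, and Proposition 4.2 does not obstruct progress there. With Pareto optimality we obtain $1/3$, whereas $1/2$ is known for base-orderable matroids. Finally, Theorems 4.3 and 4.4 are existence results, and we give no polynomial-time algorithm for them.

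## A Further Related Works

**Exact EF1 under matroids:** Dror, Feldman and Segal-Halevi [12] treat base-orderable matroids with two additive agents or three binary agents. Akrami, Liu, Raj and Végh [2] treat arbitrary matroids with identical three-valued valuations. Oki and Schwarcz [17] treat two agents under matroids representable in characteristic zero. The result of [3] covers all identical additive valuations. Cookson and Shah [10] also cover transversal matroids. Each of these results restricts the matroid, the number of agents or the disagreement between agents.

**Approximate EF1 and Nash welfare:** Without constraints, maximum Nash welfare is EF1 for additive valuations [11]. Approximate versions are known under budgets [24], and under matroids when goods may be discarded [9, 23]. Theorem 4.3 uses the same general strategy of deriving a profitable transfer from large envy. For subadditive valuations without constraints, Plaut and Roughgarden [20] obtain a factor $1/2$ for envy-freeness up to any good.

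**Epistemic fairness:** Epistemic relaxations of EF1 and EFX are studied in [7]. Akrami and Rathi [14] prove existence of epistemic EFX without constraints, by an argument of lone divider type. Our proof of Theorem 4.4 follows that pattern and uses envy-free matchings [1].

## B Missing proofs

### B.1 Proof of Lemma 3.1

Put $X'=B\setminus X$. Restrict the contractions $M/X$ and $M/X'$ to $A$. Their rank functions are
$$r_1(T)=r(T\cup X)-|X|,\qquad r_2(T)=r(T\cup X')-|X'|.$$
For $T\subseteq A$, submodularity and the independence of $A$ and $B$ give
$$r_1(T)+r_2(T)\ \ge\ r(T\cup B)+r(T)-|B|\ \ge\ |T|.$$

The matroid partition theorem [13] states that, under this condition, $A$ splits into a set independent in the first matroid and a set independent in the second. It also finds such a split in polynomial time. Let $Y$ be the second set. Then $(A\setminus Y)\cup X$ and $Y\cup X'$ are independent in $M$. ∎

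### B.2 Proof of Theorem 3.3

Given the current cores, say that agent $i$ **covets** $S$ if $v_i(S)>(1+\varepsilon)v_i(K_i)$. A set is *coveted* if some agent covets it. The empty set is never coveted. By monotonicity, subsets of uncoveted sets are uncoveted.

Start from any complete allocation, with all cores empty. While some set $A_j\setminus K_j$ is coveted, perform the following round.

1. Choose an inclusion-minimal coveted set $X\subseteq A_j\setminus K_j$, and an agent $i$ who covets it.
2. If $i\ne j$, apply Lemma 3.1 to $A_i$, $A_j$ and $X$. Replace $A_i$ by $(A_i\setminus Y)\cup X$, and $A_j$ by $(A_j\setminus X)\cup Y$. If $i=j$, leave the bundles unchanged.
3. Replace $K_i$ by $X$.

**1. Feasibility.** Lemma 3.1 keeps the allocation complete. After the round, $K_i=X\subseteq A_i$. If $j\ne i$, then $K_j$ is disjoint from $X$, so it remains inside $A_j$. No other bundle or core changes. Hence every core is contained in its owner's bundle.

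**2. Condition (1).** This condition says that no set $K_\ell-g$ with $g\in K_\ell$ is coveted. It holds initially, since the cores are empty. A round strictly increases $v_i(K_i)$ and leaves all other core values unchanged, so uncoveted sets remain uncoveted. This preserves (1) for the old cores. For the new core $X$, no set $X-g$ was coveted before the round, by minimality, so none is coveted afterwards.

**3. Termination.** The sum $\sum_i v_i(K_i)$ increases strictly in each round and takes finitely many values. When the process stops, no set $A_j\setminus K_j$ is coveted. This is (2).

**4. Running time.** Suppose that the valuations are subadditive and $\varepsilon>0$. Let $S\neq\emptyset$, and let $e\in S$ maximize $v_i(\{e\})$. Then
$$v_i(\{e\})\le v_i(S)\le m\,v_i(\{e\}).$$
So all positive values of $v_i$ lie in at most $m$ intervals, each with ratio $m$ between its endpoints. Each new core value of agent $i$ exceeds the previous one by a factor greater than $1+\varepsilon$. There are therefore at most $nm(1+\log_{1+\varepsilon}m)$ rounds.

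The initial allocation is found by matroid partition. A minimal coveted set is found in one pass over the goods, deleting each good whose removal leaves the set coveted. This takes $O(nm)$ value queries. Step 2 is polynomial by Lemma 3.1. ∎

### B.3 Proof of Theorem 4.1

Take an $\varepsilon$-core allocation, and agents $i,j$ with $A_j\neq\emptyset$. If $K_j=\emptyset$, then (2) gives $v_i(A_j)\le(1+\varepsilon)v_i(A_i)$. Otherwise choose any $g\in K_j$. By subadditivity, (1), (2) and monotonicity,
$$v_i(A_j-g)\ \le\ v_i(K_j-g)+v_i(A_j\setminus K_j)\ \le\ 2(1+\varepsilon)\,v_i(A_i).$$
Taking $\varepsilon=0$ proves existence. The algorithmic statement follows from Theorem 3.3, because $\frac1{2(1+\varepsilon)}\ge\frac12-\varepsilon$. ∎

### B.4 Proof of Proposition 4.2

Write $\rho=r(E)$. Since $|E|=2\rho$, the complete allocations are exactly the pairs of complementary blocks.

**1. $M$ is not reversible.** Complementation preserves adjacency and maps no connected component of blocks to itself. From each complementary pair of components choose one, and call its blocks *positive*.

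Give both agents the following valuation. Set $v(\emptyset)=0$. For nonempty $S$, set $v(S)=2$ if $|S\cap B|\ge\rho-1$ for some positive block $B$, and $v(S)=1$ otherwise. This valuation is monotone. It is subadditive because all nonempty sets have value in $[1,2]$.

In any complete allocation, one agent holds a positive block $B$, and $v(B-g)=2$ for every $g\in B$. The other agent holds a block that is neither equal nor adjacent to a positive block, so her value is $1$. Thus no factor above $1/2$ is possible. Theorem 4.1 attains $1/2$.

**2. $M$ is reversible.** We use the standard discrete cut-and-choose argument (see, e.g., [21]). Take a path from a block to its complement. After complementing the whole path if necessary, agent 1 weakly prefers the first block to its complement. Her preference is reversed at the end of the path. Hence there are consecutive partitions $(P+e,\,Q+f)$ and $(P+f,\,Q+e)$ with
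$$v_1(P+e)\ge v_1(Q+f),\qquad v_1(Q+e)\ge v_1(P+f).$$

If $v_1(P)\le v_1(Q+f)$, the first partition is EF1 for agent 1 whichever bundle she receives. Otherwise
$$v_1(Q)\le v_1(Q+f)<v_1(P)\le v_1(P+f),$$
and the second partition has that property. Agent 2 takes her preferred bundle in the selected partition. The resulting allocation is EF1. ∎

### B.5 Proof of Theorem 4.3

A Pareto improvement either increases the number of agents with positive value, or keeps that set of agents and increases their product. So the allocation is Pareto optimal.

Let $c=3$ in the additive case and $c=5$ in the subadditive case. Suppose that for two agents $i\ne j$, with $A=A_i$ and $B=A_j\neq\emptyset$,
$$v_i(B-g)>c\,v_i(A)\qquad\text{for all }g\in B.\tag{3}$$
Let $h\in B$ maximize $v_j(\{h\})$, and put $\eta=v_j(\{h\})$.

**1. Zero values.** If $v_j(B)=0$, swapping the two bundles is a Pareto improvement. So $v_j(B)>0$, and subadditivity gives $\eta>0$. If $v_i(A)=0$, apply Lemma 3.1 with $X=B-h$. Both agents then have positive value, which contradicts optimality.

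We may therefore rescale so that $v_i(A)=v_j(B)=1$. Every feasible redistribution of $A\cup B$ between $i$ and $j$ then has product at most $1$. By Lemma 3.1 and monotonicity,
$$v_i(X)\,v_j(B\setminus X)\le1\qquad\text{for all }X\subseteq B.\tag{4}$$
Taking $X=B-h$ and using (3) gives $\eta<1/c$.

**2. Subadditive valuations.** Add goods of $B$ one at a time to a set $X$ until $v_j(X)\ge2/5$. Then $v_j(X)<2/5+\eta<3/5$, so $v_j(B\setminus X)>2/5$. Since $v_i(B)>5$, one of $X$ and $B\setminus X$ is worth more than $5/2$ to agent $i$. That set violates (4).

**3. Additive valuations.** Put $V=v_i(B)$ and $\gamma=\max_{g\in B}v_i(\{g\})$. By (3), $V>3+\gamma$.

Take any $X\subseteq B$ with $\xi=v_j(X)\in(0,1)$, and let $Y$ be given by Lemma 3.1. Put $P=(A\setminus Y)\cup X$ and $Q=(B\setminus X)\cup Y$. Either bundle can go to agent $i$, so
$$v_i(P)(1-\xi)\le1,\qquad v_i(Q)\,\xi\le1.$$
Since $v_i(P)+v_i(Q)=V+1$, we obtain
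$$(V+1)\,\xi(1-\xi)\le1.\tag{5}$$

Order $B$ by non-increasing ratio $v_i(\{g\})/v_j(\{g\})$, with the goods of zero value to $j$ first. Let $e$ be the first good at which the cumulative $v_j$-value exceeds $1/2$. Let $X_0$ be the set of goods before $e$. Put $t=v_j(\{e\})$ and $s=v_j(B\setminus X_0)$. Then $0<t<1/3$ and $1/2\le s\le1$.

*Case $v_i(\{e\})\le\frac32t$.* The ordering gives $v_i(B\setminus X_0)\le\frac32s$. Therefore
$$v_i(X_0)\,v_j(B\setminus X_0)>\left(3-\tfrac32s\right)s\ge\tfrac98,$$
which contradicts (4).

*Case $v_i(\{e\})>\frac32t$.* Now $V+1>4+\frac32t$. One of $X_0$ and $X_0+e$ has $v_j$-value $\xi$ with $|\xi-\frac12|\le t/2$. For that set,
$$(V+1)\,\xi(1-\xi)>\left(4+\tfrac32t\right)\frac{1-t^2}{4}=1+\frac{t(1-3t)(3+t)}8\ge1,$$
which contradicts (5). ∎

### B.6 Proof of Theorem 4.4

We use the following result.

**Theorem B.1** (Bérczi, Liu, Reis and Tarnawski [3]). *Suppose that the ground set of a matroid can be partitioned into $k$ bases, and let $w$ be a nonnegative additive function. Then there is a partition into bases $B_1,\dots,B_k$ with*
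$$\min_s w(B_s)\ \ge\ w(B_t)-\max_{g\in B_t}w(\{g\})\qquad\text{for all }t.\tag{6}$$

The statement also holds with independent sets in place of bases. For a matroid of rank $\rho$ on a set $E'$ that splits into $k$ independent sets, add $k\rho-|E'|$ coloops of weight zero and truncate to rank $\rho$. Apply the theorem and then delete the added elements.

We allocate bundles in rounds. With $k$ agents remaining, we maintain three properties:

- The remaining goods split into $k$ independent sets.
- Each allocated bundle is acceptable to its owner.
- No allocated bundle is acceptable to a remaining agent.

**1. Dividing.** Choose a remaining agent $z$. Partition the remaining goods into independent sets $B_1,\dots,B_k$ satisfying (6) for $w=v_z$. Put $\mu=\min_s v_z(B_s)$. These sets and the allocated bundles together form a partition $\mathcal P$ of $E$ into $n$ independent sets.

We claim that each allocated bundle is worth less than $\mu$ to $z$. Otherwise, let $R$ be her most valuable allocated bundle, so that $v_z(R)\ge\mu$. If she held $R$ in $\mathcal P$, she would envy no allocated bundle. By (6), she would envy each $B_t$ by at most one good. So $R$ would be acceptable to her, contradicting the third property.

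The claim and (6) show that $\mathcal P$ is EF1 for $z$ whichever $B_s$ she holds. Hence every $B_s$ is acceptable to $z$.

**2. Matching.** For $T\subseteq\{1,\dots,k\}$, let $N(T)$ be the set of remaining agents to whom some $B_t$ with $t\in T$ is acceptable. Choose an inclusion-minimal nonempty $T$ with $|N(T)|\le|T|$. Such a set exists because the full index set qualifies.

Every nonempty proper subset $T'\subset T$ has $|N(T')|>|T'|$. This gives $|N(T)|\ge|T|$ when $|T|\ge2$. The same bound holds when $|T|=1$, because $z\in N(T)$. By Hall's theorem, there is a perfect matching between $T$ and $N(T)$ that uses only acceptable bundles.

Allocate these bundles. The unused sets $B_t$ partition the remaining goods. No agent outside $N(T)$ accepts a newly allocated bundle. So all three properties persist, and at least one agent has been served. After at most $n$ rounds, the allocation is complete and epistemic EF1.

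**3. Proportionality.** Fix agent $i$ and a complete allocation certifying that $A_i$ is acceptable to her. Each of its $n$ bundles is worth at most $v_i(A_i)+\max_{g\notin A_i}v_i(\{g\})$ to her. Summing over the bundles gives the stated inequality. ∎
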